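# A short proof of Arkhipov's comparison of the quasi-BGG and Grothendieck–Cousin complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkhipov proved that the contragredient quasi-BGG complex of a quantum group, specialized to characteristic $p$, is the Grothendieck–Cousin complex of a dominant line bundle on the flag variety. We give a short proof, which yields the isomorphism over $\mathbb Z$. We show that a complex of BGG shape over $\mathbb Z$ is unique if its components for simple reflections are injective with torsion-free cokernel. For both complexes this condition reduces to rank one.

## 1. Introduction

Let $G$ be a split simply connected semisimple group over $\mathbb Z$, and let $U=\operatorname{Dist}(G)$ be the Kostant form of its enveloping algebra. Put $\mathcal A=\mathbb Z[v,v^{-1}]$ and fix a dominant integral weight $\lambda$. We regard every commutative ring $k$ as an $\mathcal A$-algebra through $v\mapsto1$. We compare three complexes, all described in §2:

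- Kempf's Grothendieck–Cousin complex $K_k(\lambda)$ on the flag variety over $k$;
- the specialization $\mathsf B_k(\lambda)=\mathsf B_{\mathcal A}(\lambda)\otimes_{\mathcal A}k$ of Arkhipov's quasi-BGG complex;
- the complex $\Lambda(\lambda)$ obtained from the classical BGG complex by intersecting each Verma summand with the integral Verma module of highest weight $\lambda$.

Write $\mathbb D$ for contragredient duality.

**Theorem.** *There are isomorphisms of complexes of $U$-modules*
$$\mathbb D\mathsf B_{\mathbb Z}(\lambda)\;\cong\;K_{\mathbb Z}(\lambda)\;\cong\;\mathbb D\Lambda(\lambda)$$
*that preserve the summands indexed by the Weyl group. For every commutative ring $k$ they induce an isomorphism $\mathbb D\mathsf B_k(\lambda)\cong K_k(\lambda)$ of complexes of $U\otimes k$-modules.*

The case $k=\overline{\mathbb F}_p$ is the Main Theorem of [A4], since the map $\mathcal A\to\overline{\mathbb F}_p$ used there sends $v$ to $1$. We impose no restriction on $p$, on the root system, or on the dominant weight $\lambda$.

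### Previous results

Kempf [K] constructed the Cousin complex, including its form over $\mathbb Z$, and computed the characters of its terms. In characteristic zero it is dual to the resolution of Bernstein, Gelfand and Gelfand [BGG]; see [K] and [AL].

The comparison in characteristic $p$ was asserted in [A3, Proposition 3.7.1], with a gap that [A4] was written to fill. The argument of [A4] is the only proof I know. It has five stages:

1. Construct semiregular bimodules for the hyperalgebra from local cohomology on $G$.
2. Use the resulting twisting functors to describe the terms of the Cousin complex.
3. Describe its components for simple reflections in the same way.
4. Treat the other components by deformation over $\operatorname{Spec}\mathbb Z$.
5. Specialize semi-infinite coinduction and compare it with the twisting functors.

Twisting functors were developed further in characteristic zero in [AL], and over $\mathbb Z$ and in characteristic $p$ in [An].

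### What is new

We replace all five stages by one elementary uniqueness statement (Proposition 3) and two verifications of its hypotheses. The geometric verification comes down to $H^1(\mathbb P^1,\mathcal O(n))=0$ for $n\ge0$. The quantum one comes down to the freeness of a rank-one Weyl module over $\mathcal A$.

The proof needs no twisting functors, trace maps or base change theorem for semi-infinite homology. It uses neither Kempf's vanishing theorem nor the exactness of the BGG complex. The components for non-simple reflections are never computed: they are forced by $d^2=0$, signs included. We also get the isomorphism over $\mathbb Z$ and the explicit model $\Lambda(\lambda)$.

We take the quasi-BGG complex as constructed in the earlier papers [A1–A3], and §2.3 lists exactly what we use from that construction. No comparison result from [A3] or [A4] is used. In particular, the separate description of the terms by twisting functors is neither used nor reproved. Apart from basic facts on flag schemes and local cohomology, the only other inputs are the textbook results (V) and (L) in §3.

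Several ingredients have precedents. Working over $\mathbb Z$, reducing simple reflections to rank one, and embedding all terms in one Verma module appear in [A4, §4]. The character computation in §4 is Kempf's. Our induction resembles the construction of signs in [BGG]. For uniqueness of BGG resolutions over $\mathbb C$, see [MM, Theorem 33]. The point added here is that *saturation* determines the whole integral complex.

## 2. The three complexes

### 2.1. Notation and the lattice complex

Let $B^+=TN$ and $B^-$ be opposite Borel subgroups, and let $N_\gamma$ be the root subgroups. Let $W$ be the Weyl group, with length $\ell$, Bruhat order $<$ and representatives $\dot w\in G(\mathbb Z)$. The letter $s$ always denotes a simple reflection. Put $w\cdot\lambda=w(\lambda+\rho)-\rho$.

Let $\Delta(\mu)$ be the Verma module over $\mathbb Q$ of highest weight $\mu$. Its character is
$$\chi(\mu)=e^\mu\prod_{\gamma>0}(1-e^{-\gamma})^{-1}.$$
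Let $M\subset\Delta(\lambda)$ be the Verma module over $U$. It is free of rank one over $U^-$.

A *lattice module* is a $U$-module that is a direct sum of weight spaces, each free of finite rank over $\mathbb Z$. Its dual is $\mathbb DV=\bigoplus_\mu\operatorname{Hom}(V_\mu,\mathbb Z)$. Here $U$ acts through the anti-involution $\tau$ that exchanges $e_i$ and $f_i$ and fixes the Cartan subalgebra. Duality over $\mathcal A$ or $k$ is defined in the same way. For modules with finite free weight spaces, it is an involution and commutes with base change.

The classical BGG complex [BGG] has the term $\bigoplus_{\ell(w)=m}\Delta(w\cdot\lambda)$ in degree $m$. Each summand is viewed as a submodule of $\Delta(\lambda)$. The component of the differential from $w$ to $x$ is $\pm$ the inclusion if $x<w$, and zero otherwise. The lattice modules
$$\Lambda_w=M\cap\Delta(w\cdot\lambda)$$
therefore form a subcomplex, which is $\Lambda(\lambda)$.

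### 2.2. The Cousin complex

Let $X=G/B^-$. Let $\mathcal L$ be the line bundle whose local sections are the functions on $G$ with $f(gb)=\lambda(b)^{-1}f(g)$ for $b\in B^-$. The Schubert cell $X_w=N\dot wB^-/B^-$ has codimension $\ell(w)$, and $\bigcup_{y\ge w}X_y$ is closed. The isomorphism $gB^-\mapsto g\dot w_0B^+$ takes $X_w$ to the cell called $C_{ww_0}$ in [A4]. For the standard geometry used here, see [J, II.1, II.5, II.13].

The Cousin complex of the filtration by the closed sets $\bigcup_{\ell(w)\ge m}X_w$ has terms
$$K^m_{\mathbb Z}(\lambda)=\bigoplus_{\ell(w)=m}H_w,\qquad H_w=H^{\ell(w)}_{X_w}(X,\mathcal L).$$
Its differential is the connecting map in local cohomology. If $\ell(x)=m$ and $\ell(w)=m+1$, then $X_w$ is closed in the locally closed set $X_x\cup X_w$. By naturality of connecting maps, the component $\partial_{x,w}$ is the first arrow of the exact sequence
$$H^m_{X_x}(X,\mathcal L)\xrightarrow{\ \partial_{x,w}\ }H^{m+1}_{X_w}(X,\mathcal L)\longrightarrow H^{m+1}_{X_x\cup X_w}(X,\mathcal L).\tag{1}$$
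The algebra $U$ acts on the sheaf $\mathcal L$ by differential operators, so it acts on the complex. The same definition over $k$ gives $K_k(\lambda)$.

### 2.3. The quasi-BGG complex

This complex is constructed over $\mathcal A$ in [A3, §§3.2–3.6], following [A2, §5] and using the semi-infinite induction of [A1]. The construction is recalled at the start of [A4, §5].

Let $\mathbf U_{\mathcal A}$ be Lusztig's integral quantum group. Let $w(\mathbf B^+)$ and $w(\mathbf P_s)$ be the images of its Borel and minimal parabolic subalgebras under the braid group automorphism attached to $w$. The construction has three steps.

**(Q1) Terms.** The quasi-Verma module is
$$M^w_{\mathcal A}=\operatorname{S-Ind}_{w(\mathbf B^+)}^{\mathbf U_{\mathcal A}}\mathcal A(\lambda).$$
It is a weight module with finite free weight spaces and character $\chi(w\cdot\lambda)$. For $w=e$, semi-infinite induction is ordinary induction, so $M^e_{\mathcal A}$ is the Verma module.

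**(Q2) Elementary inclusions.** Let $xs>x$, let $\alpha$ be the simple root of $s$, and put $n=\langle\lambda,\alpha^\vee\rangle\ge0$. The Levi quotient of $x(\mathbf P_s)$ is quantum $\mathfrak{sl}_2$ with an enlarged torus. It has the exact sequence of modules
$$0\to V'\to V\to V''\to0.\tag{2}$$
Here $V$ is the Verma module of $\mathfrak{sl}_2$-highest weight $n$, with basis $F^{(r)}m_0$ for $r\ge0$. The submodule $V'$ is spanned by the basis vectors with $r>n$. Thus the Weyl module $V''$ is free of rank $n+1$ over $\mathcal A$.

Let $\Phi$ be inflation to $x(\mathbf P_s)$ followed by semi-infinite induction to $\mathbf U_{\mathcal A}$. This is an exact $\mathcal A$-linear functor, with $\Phi(V)=M^x_{\mathcal A}$ and $\Phi(V')=M^{xs}_{\mathcal A}$. The elementary inclusion $M^{xs}_{\mathcal A}\to M^x_{\mathcal A}$ is defined as $\Phi(V'\to V)$.

**(Q3) Differential.** Composing elementary inclusions along a reduced word for $w$ gives $j_w:M^w_{\mathcal A}\to M^e_{\mathcal A}$. The complex $\mathsf B_{\mathcal A}(\lambda)$ has the term $\bigoplus_{\ell(w)=m}M^w_{\mathcal A}$ in homological degree $m$. For $\ell(x)=\ell(w)-1$, its component $d_{w,x}$ is defined by
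$$j_x\,d_{w,x}=\pm j_w\quad\text{if }x<w,\qquad d_{w,x}=0\quad\text{otherwise}.$$
The signs are chosen so that $d^2=0$.

Our proof applies to any such choice of words and signs. We do not assume that these inclusions remain injective after specialization; this is proved in §5.

## 3. Uniqueness of saturated complexes

We use two classical facts.

**(V)** (Verma; [H, Theorem 4.2].) Every nonzero homomorphism $\Delta(\mu)\to\Delta(\lambda)$ is injective, and any two are proportional. The statement over $\mathbb Q$ follows from the one over $\mathbb C$ by extending scalars.

**(L)** (Lifting property; [BB, Proposition 2.2.7].) If $x<w$, $ws<w$ and $xs>x$, then $x\le ws$. In particular, if also $\ell(x)=\ell(w)-1$, then $x=ws$.

Call a homomorphism of lattice modules a *saturated embedding* if it is injective and its cokernel is torsion-free over $\mathbb Z$. A composite of saturated embeddings is again one, because an extension of torsion-free groups is torsion-free.

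**Lemma 1.** *Let $V_1,V_2$ be lattice modules of character $\chi(\mu)$. Any two saturated embeddings $V_1\to M$ and $V_2\to M$ have the same image.*

*Proof.* Identify $V_i$ with its image. A nonzero vector of weight $\mu$ in $V_i$ is a highest weight vector, so it gives a nonzero map $\Delta(\mu)\to\mathbb QV_i\subset\Delta(\lambda)$. This map is injective by (V), and it is onto $\mathbb QV_i$ because the characters agree. By (V) again, $\mathbb QV_1=\mathbb QV_2$. Finally $V_i=M\cap\mathbb QV_i$, since $M/V_i$ is torsion-free. ∎

**Definition 2.** A *saturated complex* is a chain complex of lattice modules with a decomposition $C_m=\bigoplus_{\ell(w)=m}C(w)$, whose summands and components $d_{w,x}:C(w)\to C(x)$ satisfy:

- **(S1)** $C(e)\cong M$, and $\operatorname{ch}C(w)=\chi(w\cdot\lambda)$ for all $w$;
- **(S2)** $d_{w,x}=0$ unless $x<w$;
- **(S3)** $d_{w,ws}$ is a saturated embedding whenever $ws<w$.

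**Proposition 3.** *Any two saturated complexes $C$ and $C'$ are isomorphic, by an isomorphism taking each $C(w)$ to $C'(w)$.*

*Proof.* For a simple reflection $s$, let $C^s_m$ be the sum of those $C(w)$ with $\ell(w)=m$ and $ws<w$. For such a $w$, conditions (S2) and (L) give
$$d(c)\equiv d_{w,ws}(c)\pmod{C^s_{m-1}}\qquad(c\in C(w)).\tag{3}$$
So the map $C^s_m\to C_{m-1}/C^s_{m-1}$ induced by $d$ is the direct sum of the injective maps $d_{w,ws}$. Hence
$$d\text{ is injective on }C^s_m.\tag{4}$$
This also holds for $m=0$, since $C^s_0=0$. The same statements hold for $C'$.

We construct the isomorphism $\varphi$ by induction on the degree. In degree $0$ it exists by (S1). Suppose it has been constructed in degrees less than $m$, where it preserves the summands and commutes with the differentials. Let $\ell(w)=m$ and choose $s$ with $ws<w$.

By (S3), a reduced word for $ws$ gives a saturated embedding $C'(ws)\to C'(e)\cong M$. Compose it with each of the two saturated embeddings
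$$\varphi_{ws}\,d_{w,ws}:C(w)\to C'(ws),\qquad d'_{w,ws}:C'(w)\to C'(ws).$$
By Lemma 1 the composites have the same image, and therefore so do these two maps. Thus there is a unique isomorphism $\varphi_w:C(w)\to C'(w)$ with
$$d'_{w,ws}\,\varphi_w=\varphi_{ws}\,d_{w,ws}.\tag{5}$$

It remains to show that
$$\delta=d'\varphi_w-\varphi d:\ C(w)\to C'_{m-1}$$
is zero. By (3) and (5), its image lies in $(C')^s_{m-1}$. By the induction hypothesis,
$$d'\delta=-d'\varphi d=-\varphi dd=0.$$
Now (4) gives $\delta=0$. ∎

## 4. The Cousin complex

**Proposition 4.** *The complex $\mathbb DK_{\mathbb Z}(\lambda)$ is saturated, and $K_{\mathbb Z}(\lambda)\otimes k\cong K_k(\lambda)$ for every commutative ring $k$.*

*Proof.* **Characters and base change.** The map $u\mapsto\dot wuB^-$ identifies $N=\prod_{\gamma>0}N_\gamma$ with a $T$-stable open subset of $X$. On this affine space the root coordinate $t_\gamma$ has weight $-w\gamma$. The cell $X_w$ corresponds to $N\cap\dot w^{-1}N\dot w$, which is cut out by the $\ell(w)$ coordinates $t_\gamma$ with $w\gamma<0$. The section $\sigma_w(\dot wub)=\lambda(b)^{-1}$ trivializes $\mathcal L$ and has weight $w\lambda$.

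By excision, local cohomology along $X_w$ is computed by the augmented Čech complex
$$\mathbb Z\sigma_w\otimes\bigotimes_{w\gamma>0}\mathbb Z[t_\gamma]\otimes\bigotimes_{w\gamma<0}\bigl(\mathbb Z[t_\gamma]\to\mathbb Z[t_\gamma^{\pm1}]\bigr).$$
So $H_w$ has the basis
$$\sigma_w\prod_{\gamma>0}t_\gamma^{a_\gamma},\qquad a_\gamma\ge0\text{ if }w\gamma>0,\qquad a_\gamma\le-1\text{ if }w\gamma<0.\tag{6}$$
The negative roots among the $w\gamma$ sum to $w\rho-\rho$. Up to sign, the $w\gamma$ run once through the positive roots. Therefore $H_w$ is a lattice module of character $\chi(w\cdot\lambda)$.

The same computation works over $k$. Pullback gives a map $K_{\mathbb Z}(\lambda)\otimes k\to K_k(\lambda)$ of complexes of $U\otimes k$-modules. It matches the bases (6), so it is an isomorphism.

**Degree zero.** We have $H_e=\mathbb Z[N]\sigma_e$, with $N$ acting by left translation. Evaluation at $1\in N$ is a vector of the highest weight $\lambda$ in $\mathbb DH_e$, so it defines a map $M\to\mathbb DH_e$. Under the identification $M=U^-$, this map sends $u$ to the functional
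$$f\sigma_e\longmapsto\langle S\tau(u),f\rangle,$$
where $S$ is the antipode. The map $S\tau:U^-\to U^+=\operatorname{Dist}(N)$ is bijective, and $\operatorname{Dist}(N)$ is the graded dual of the polynomial ring $\mathbb Z[N]$. Hence $M\cong\mathbb DH_e$, which completes (S1).

**Incomparable cells.** Suppose $\ell(w)=\ell(x)+1$ and $x\not<w$. Both cells are then closed in $X_x\cup X_w$. The local cohomology of the union is a direct sum, so $\partial_{x,w}=0$. This proves (S2).

**Simple reflections.** Let $w=xs>x$ and $m=\ell(x)$. Let $\alpha$ be the simple root of $s$, and let $P\supset B^-$ be the corresponding minimal parabolic subgroup. Then $P/B^-\cong\mathbb P^1$ is the union of $\mathbb A^1=N_\alpha B^-/B^-$ and $\infty=\dot sB^-$.

Let $N'=\prod_{\gamma>0,\,\gamma\ne\alpha}N_\gamma$, the unipotent radical of the opposite parabolic. The map
$$N'\times P/B^-\to X,\qquad(u,y)\mapsto\dot xuy,$$
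is an open immersion. By equivariance, it pulls $\mathcal L$ back to $\mathcal O\boxtimes\mathcal O(n)$, where $n=\langle\lambda,\alpha^\vee\rangle\ge0$.

Put $Y=N'\cap\dot x^{-1}N\dot x$. Since $x\alpha>0$, this is a coordinate subspace of codimension $m$ in $N'$. Since moreover $s$ permutes the positive roots other than $\alpha$, we have
$$N\cap\dot x^{-1}N\dot x=YN_\alpha,\qquad N\cap\dot w^{-1}N\dot w=\dot s^{-1}Y\dot s.$$
In this chart, therefore,
$$X_x=Y\times\mathbb A^1,\qquad X_w=Y\times\{\infty\},\qquad X_x\cup X_w=Y\times\mathbb P^1.$$

Local cohomology along $Y\times\mathbb P^1$ is computed by the tensor product of two complexes of free abelian groups: the augmented Čech complex for $Y\subset N'$, and the standard Čech complex of $\mathcal O(n)$ on $\mathbb P^1$. As in (6), the first has cohomology only in degree $m$, and that cohomology is free. Thus
$$H^{m+1}_{X_x\cup X_w}(X,\mathcal L)=H^m_Y(N',\mathcal O)\otimes H^1(\mathbb P^1_{\mathbb Z},\mathcal O(n))=0.$$
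By (1), $\partial_{x,w}$ is surjective. On each weight space it is a surjection of finite free abelian groups, so its dual is injective with free cokernel. This proves (S3). ∎

## 5. The quasi-BGG complex

**Proposition 5.** *The complex $\mathsf B_{\mathbb Z}(\lambda)$ is saturated.*

*Proof.* Write a bar for reduction modulo $v-1$, and put $C(w)=\overline{M^w_{\mathcal A}}$. The quantum generators $K_i$ act on $C(w)$ as $1$, and the quantum relations become the classical ones. This gives the usual action of $U$, in which $e_i^{(r)}$ and $f_i^{(r)}$ act as $E_i^{(r)}$ and $F_i^{(r)}$.

By (Q1), $C(w)$ is a lattice module of character $\chi(w\cdot\lambda)$. The module $C(e)$ is generated by a highest weight vector of weight $\lambda$, so it is a quotient of $M$. Their weight spaces are free of equal ranks, so $C(e)\cong M$. This proves (S1), and (S2) holds by (Q3).

For (S3), first consider an elementary inclusion. Applying $\Phi$ to (2) gives an exact sequence
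$$0\to M^{xs}_{\mathcal A}\to M^x_{\mathcal A}\to Q\to0,\qquad Q=\Phi(V'').\tag{7}$$
Since $V''$ is free over $\mathcal A$, the sequences
$$0\to V''\xrightarrow{\,v-1\,}V''\to\overline{V''}\to0,\qquad\quad 0\to\overline{V''}\xrightarrow{\ a\ }\overline{V''}$$
are exact for every nonzero integer $a$. Apply the exact $\mathcal A$-linear functor $\Phi$ to them. The first shows that $v-1$ is injective on $Q$ and that $\overline Q=\Phi(\overline{V''})$. The second then shows that $\overline Q$ is torsion-free.

The snake lemma for multiplication by $v-1$ on (7) now gives an exact sequence
$$0\to C(xs)\to C(x)\to\overline Q\to0.$$
So every elementary inclusion specializes to a saturated embedding. Hence so does every composite $j_w$.

Finally let $x=ws<w$. By (Q3), $\bar j_x\bar d_{w,x}=\pm\bar j_w$. It follows that $\bar d_{w,x}$ is injective, and that $\bar j_x$ embeds its cokernel in the torsion-free group $\operatorname{coker}\bar j_w$. This proves (S3). ∎

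## 6. Proof of the Theorem

By Propositions 4 and 5, the complexes $\mathbb DK_{\mathbb Z}(\lambda)$ and $\mathsf B_{\mathbb Z}(\lambda)$ are saturated. So is $\Lambda(\lambda)$. Indeed, (S1) and (S2) hold by its definition, and (S3) holds because, for $ws<w$, the quotient $\Lambda_{ws}/\Lambda_w$ embeds in the rational vector space $\Delta(\lambda)/\Delta(w\cdot\lambda)$.

Proposition 3 gives isomorphisms
$$\mathsf B_{\mathbb Z}(\lambda)\cong\mathbb DK_{\mathbb Z}(\lambda)\cong\Lambda(\lambda)$$
that preserve the summands. Dualizing gives the first assertion.

All weight spaces are finite free, so duality commutes with base change. With the last part of Proposition 4, we obtain
$$\mathbb D\mathsf B_k(\lambda)\cong\mathbb D\mathsf B_{\mathbb Z}(\lambda)\otimes k\cong K_{\mathbb Z}(\lambda)\otimes k\cong K_k(\lambda)$$
as complexes of $U\otimes k$-modules. ∎

**Example.** Saturation cannot be weakened to injectivity. Take $G=SL_2$ and $\lambda=n$. Then $M$ has the basis $f^{(r)}m_0$, and $\Lambda_s$ is spanned by the basis vectors with $r>n$. The integral Verma submodule generated by $f^{(n+1)}m_0$ is smaller. It is spanned by the vectors
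$$\binom{n+1+r}{r}f^{(n+1+r)}m_0,\qquad r\ge0.$$
Its inclusion in $M$ is a complex satisfying (S1) and (S2), and it agrees with $\Lambda(\lambda)$ over $\mathbb Q$. But its differential has a kernel modulo every prime $p$, as one sees by taking $n+1+r$ to be a large power of $p$. So it is not dual to the Cousin complex in any positive characteristic.
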